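\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Existence of breathers resonating with the phonon band in nonlinear Klein-Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that Klein-Gordon chains with a soft on-site potential have exponentially localised breathers with a harmonic inside the phonon band. In units where $V''(0)=1$, this extends the range of couplings for which breathers are known to exist from $\kappa<3/4$ to $\kappa<2$. For even potentials, such as the sine-Gordon potential, it extends the range from $\kappa<2$ to $\kappa<6$. In each case only the old endpoint is excepted, and no genericity assumption is made.
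\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are time-periodic, spatially localised motions of nonlinear lattices (see \cite{FG} for a review). MacKay and Aubry \cite{MA} constructed them at weak coupling. Hennig \cite{Hennig} treated the same regime for general hard and soft potentials by a fixed point approach. Further existence results come from variational methods \cite{AKK,Pankov} and from small-amplitude methods \cite{James,JSC,BPP}.

To our knowledge, all these results require that no excited harmonic lie in the phonon band, and this condition is often stated to be necessary, for instance in \cite{Hennig}. For hard potentials it can be met at any coupling $\kappa$. For soft potentials it limits $\kappa$. James, S\'anchez-Rey and Cuevas \cite{JSC} obtain breathers below the band for $\kappa<3/4$, and for even potentials their argument, restricted to odd harmonics, reaches $\kappa<2$. Beyond these values every frequency below the band is resonant, and one expects non-decaying tails, like those of the phantom breathers of \cite{MJAK}.

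Here we prove that exact breathers nevertheless exist for every $\kappa\in(3/4,2)$, and for every $\kappa\in(2,6)$ if the potential is even. The mechanism is that the radiation of two distant humps can cancel. This idea is known for differential equations, from the homoclinic cascades of \cite{MHO} and the formal analysis of \cite{CA}; see also the discussion in \cite{GL}. For a particular fourth-order equation, a sequence of homoclinic orbits to a saddle-centre was obtained in \cite{BGP} from a non-zero Stokes constant. On a lattice the spatial dynamics is a map with no known first integral, and we have no lower bound for the radiation. We replace both by a winding number argument. Besides centre manifold reduction \cite{James,JSC} and stable manifold theory \cite{HPS}, we use the following classical results.

\medskip
\noindent{\bf Moser's Small Twist Theorem} \cite{Moser}{\bf :} There are $r_0\in\mathbb N$ and $\delta_0>0$ with the following property. Let $k\in\mathbb R$ and $0<|\gamma|\le1$, and let
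$$(\phi,I)\mapsto(\phi+k+\gamma I+\gamma g_1(\phi,I),\;I+\gamma g_2(\phi,I))$$
be an embedding of the annulus $1\le I\le2$ with $\|g_1\|_{C^{r_0}},\|g_2\|_{C^{r_0}}\le\delta_0$. If every closed curve encircling the annulus meets its image, then some such curve is invariant.

\medskip
\noindent{\bf Crossing Lemma} \cite{Newman}{\bf :} Let $Q$ be a closed rectangle and $E,E'$ disjoint closed arcs or points of $\partial Q$. A closed subset of $Q$ that meets every path in $Q$ from $E$ to $E'$ contains a continuum meeting the closures of both components of $\partial Q\setminus(E\cup E')$.

\medskip
\noindent{\bf Borsuk's Theorem} \cite{Burckel}{\bf :} A continuous function without zeros on a compact set $K\subset\mathbb C$ has the form $e^{g(q)}\prod_j(q-c_j)^{n_j}$. Here $g$ is continuous, the product is finite, $c_j\notin K$ and $n_j\in\mathbb Z$.

\medskip
We consider the chain
\begin{equation}
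\ddot q_n=-V'(q_n)+\kappa(q_{n+1}-2q_n+q_{n-1}),\qquad n\in\mathbb Z,\label{kg}
\end{equation}
with time scaled so that $V''(0)=1$. A breather is a non-constant periodic solution $q\in C^2(\mathbb R;l^2)$. Its frequency is denoted by $\omega$.

\begin{assumption}\label{A1}
The potential is $C^\infty$, with $V'(x)=x+W'(x)$ and $W'(x)=\alpha x^2+\beta x^3+O(x^4)$, and
$$B:=\tfrac56\alpha^2-\tfrac34\beta>0 .$$
\end{assumption}

An isolated oscillator of small amplitude $a$ has $\omega^2=1-Ba^2+O(a^3)$, so this says that $V$ is soft at leading order. Examples are $1-\cos x$, the Morse potential $(1-e^{-x})^2/2$, the double well $x^2(x+2)^2/8$, and the potentials $x^2/2-x^3/3$ and $x^2/2-x^4/4$.

The phonon frequencies $\sqrt{1+2\kappa(1-\cos k)}$ fill the band $[1,\sqrt{1+4\kappa}]$. The next assumption places $m\omega$ in its interior when $\omega$ is close to $1$.

\begin{assumption}\label{A2}
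Either $m=2$ and $3/4<\kappa<2$, or $m=3$, $V$ is even and $2<\kappa<6$.
\end{assumption}

For the sine-Gordon and soft quartic chains with $\kappa\ge2$, resonance cannot be avoided by choosing another frequency.

\begin{lemma}\label{unavoidable}
If $V''\le1$ and $\kappa\ge2$, then the frequency of every breather has an odd multiple in the phonon band.
\end{lemma}

\noindent{\bf Proof:} The velocity $v=\dot q$ has mean zero and solves the linearised equation. Wirtinger's inequality, with integrals over one period, gives
$$\omega^2\!\int\!\|v\|^2\le\int\!\|\dot v\|^2=\int\sum_n\big[V''(q_n)v_n^2+\kappa(v_{n+1}-v_n)^2\big]\le(1+4\kappa)\!\int\!\|v\|^2 .$$
So either $\omega$ is in the band or $\omega<1$. In the second case the least odd $j$ with $j\omega\ge1$ satisfies $j\omega<3\le\sqrt{1+4\kappa}$. \hfill$\square$

\section{Localised solutions with a harmonic in the phonon band}

Assumptions \ref{A1} and \ref{A2} hold throughout this section. For small $\e>0$ define $\mu$, $\omega$ and $k=k(\e)\in(0,\pi)$ by
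$$\mu=1-\omega^2=2\kappa(\cosh\e-1),\qquad 2\kappa(1-\cos k)=m^2\omega^2-1 .$$
Then
\begin{equation}
k_0:=k(0)\in(0,\pi),\qquad k'(\e)=-m^2\sinh\e/\sin k\le-\e .\label{kprime}
\end{equation}
The positive constants $c,C$ do not depend on $\e$, and $o(1)$ refers to $\e\to0$, uniformly in the other variables.

Setting $q_n(t)=u_n(\theta)$ with $\theta=\omega t$ turns (\ref{kg}) into
\begin{equation}
\kappa(u_{n+1}-2u_n+u_{n-1})=(1-\mu)u_n''+u_n+W'(u_n).\label{rec}
\end{equation}
We take $u_n$ in the space of even $2\pi$-periodic $H^2$ functions. If $m=3$ we also require $u_n(\theta+\pi)=-u_n(\theta)$.

We shall reduce (\ref{rec}) to a map of the variable $U=(\xi,\eta,z)\in\mathbb R^2\times\mathbb C$. Write
$$w=(\xi,\eta),\qquad x=\tfrac12(\xi+\eta),\qquad y=\tfrac12(\xi-\eta),\qquad |U|=\max(|x|,|y|,|z|),$$
and put
$$RU=(\xi,-\eta,\bar z),\quad SU=(-\xi,-\eta,(-1)^mz),\quad \Lambda U=(\xi,\eta,e^{ik}z),\quad X(U)=(\eta,\xi-2\xi^3,0).$$
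Let $L$ be the linear map $(x,y,z)\mapsto(e^\e x,e^{-\e}y,e^{ik}z)$.

\begin{lemma}\label{reduction}
Fix a large integer $r$. For small $\e$ there is a diffeomorphism $F$ of $\{|U|<10\}$ onto its image with the following properties.

(a) Each orbit $(U_n)_{n\in\mathbb Z}$ gives a solution of (\ref{rec}) with $\|u_n\|\le C|U_n|$ and $u_n=\e A\xi_n\cos\theta+O(\e^{3/2})$, where $A=\sqrt{2\kappa/B}$.

(b) One has
\begin{equation}
F(U)=\Lambda\big(U+\e X(U)+\e^{3/2}G(U)\big)=LU+\big(\e\mathcal N_w(U),\,\e^{3/2}\mathcal N_z(U)\big).\label{form}
\end{equation}
The functions $G,\mathcal N_w,\mathcal N_z$ are bounded in $C^{r+2}$ with respect to $(U,\log\e)$, and $\mathcal N_w,\mathcal N_z=O(|U|^3)$.

(c) $RFR=F^{-1}$ and $SF=FS$. The plane $w=0$ is invariant. On it $F$ is a map $f$ with $f(0)=0$ and $Df(z)=e^{ik}+O(\e^3|z|^2)$.

(d) $F$ preserves a two-form $\Omega$ with $R^*\Omega=-\Omega$ and
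$$\Omega=A^2\,d\xi\wedge d\eta-\sin k_0\;d({\rm Re}\,z)\wedge d({\rm Im}\,z)+O(\e^{1/2}),$$
the error being measured in $C^1$ with respect to $(U,\log\e)$.
\end{lemma}

\noindent{\bf Proof:} {\it Reduction.} At $\mu=0$ the mode $\cos j\theta$ of the linearised recurrence has multipliers given by $\lambda+\lambda^{-1}=2-(j^2-1)/\kappa$. They are $1,1$ for $j=1$ and $e^{\pm ik_0}$ for $j=m$. By Assumption \ref{A2}, those of all other admissible $j$ stay away from the unit circle.

Let $a_n,b_n$ be the coefficients of $\cos\theta,\cos m\theta$ in $u_n$, and let $Y_n=(a_{n-1},a_n,b_{n-1},b_n)$. The centre manifold theorem (\cite{James}; see also \cite[Sec.~2]{JSC}) gives a locally invariant graph over $Y\in\mathbb R^4$, of any prescribed finite smoothness in $(Y,\mu)$. The solutions of (\ref{rec}) that are small for all $n$ correspond exactly to the small orbits of the induced map $Y_n\mapsto Y_{n+1}$. On the graph $u_n=a_n\cos\theta+b_n\cos m\theta+O(|Y_n|^2)$, because the linear problem is diagonal.

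The graph consists of all slowly growing solutions of a cut-off version of (\ref{rec}), and we take the cut-off to be a function of $\|u_n\|_{H^2}$. The induced map then inherits the reflection of the lattice, which exchanges $u_{n-1}$ and $u_n$, and the shift $\theta\mapsto\theta+\pi$. These become $R$ and $S$. The $2\pi/m$-periodic functions form an invariant subspace, so the plane $a_{n-1}=a_n=0$ is invariant. The linearisation of the right side of (\ref{rec}) is symmetric in $L^2$. Hence the form $\pi^{-1}\int_0^{2\pi}du_{n-1}\wedge du_n\,d\theta$ is preserved. It changes sign under the reflection, and on the graph it equals $da_{n-1}\wedge da_n+db_{n-1}\wedge db_n+O(|Y|)$.

{\it Quadratic terms.} For $m=3$ there are none. For $m=2$ they belong to the space of quadratic maps whose $a$-components are bilinear in $(a,b)$ and whose $b$-components are quadratic in $a$. The homological operator preserves this space. Its eigenvalues there at $\mu=0$ are $\pm(e^{\pm ik_0}-1)\ne0$. So a unique change of variables $Y\mapsto Y+\Phi_\mu(Y)$, with $\Phi_\mu$ in this space, removes the quadratic terms. It fixes the plane $a=0$ pointwise and commutes with $S$. By uniqueness it commutes with $R$. We keep the same letters for the new variables.

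{\it Scaling.} Put $p=(a_n+a_{n-1})/2$ and $v=a_n-a_{n-1}$. The $v$-component of the map is
$$v+\frac\mu\kappa\Big(p+\frac v2\Big)+c_3p^3+O\big((|v|+|b|+\mu|Y|+|Y|^2)|Y|^2\big).$$
The spatially uniform oscillations are fixed points with $v=0$, $b=O(p^2)$ and $\mu=Bp^2+O(p^3)$. Hence $c_3=-B/\kappa$. Now substitute
$$p=\e A\xi\cosh\tfrac\e2,\qquad v=2\e A\eta\sinh\tfrac\e2,\qquad b_n=\e^{3/2}{\rm Re}(ze^{ik/2}),\qquad b_{n-1}=\e^{3/2}{\rm Re}(ze^{-ik/2}).$$
The linear part becomes $L$. The nonlinear terms are $O(\e^3)$ before scaling. They therefore contribute $O(\e^2)$ to $\xi$ and $O(\e^{3/2})$ to $z$, and they contribute $-2\e\xi^3+O(\e^{3/2})$ to $\eta$. Taylor's formula gives the same bounds for the derivatives. This proves (a)--(c). Dividing the two-form by $\e^3$ gives (d). \hfill$\square$

\medskip
The map $f$ describes standing waves of frequency $m\omega$. We need to control them over arbitrarily long distances.

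\begin{lemma}\label{kam}
There is $M$, independent of the large integer $r$, such that for small $\e$
$$|z|/2\le|f^j(z)|\le2|z|\qquad\text{for all }|z|\le\e^M,\ j\in\mathbb Z .$$
\end{lemma}

\noindent{\bf Proof:} We use the unscaled variable $Z=\e^{3/2}z$. The map has no quadratic terms. By (\ref{kprime}), $|e^{2ik}-1|\ge c$ and $|e^{4ik}-1|\ge c\mu$. So a cubic change of variable with coefficients $O(1/\mu)$ brings the map, on $|Z|\le\mu$, to the form
$$Z\mapsto e^{i(k+\nu|Z|^2)}Z+O(|Z|^4).$$
The derivatives of the remainder up to order $r_0+4$ are $O(\mu^{-C})$, with an exponent depending only on $r_0$. The map preserves an area form by Lemma \ref{reduction}(d). Hence $\nu$ is real, and every closed curve around $0$ meets its image.

To find $\nu$, insert $u_n=\varrho\cos\phi_n\cos m\theta+O(\varrho^2)$, with $\phi_{n+1}-\phi_n=k+\nu\varrho^2$, into (\ref{rec}). Solving at order $\varrho^2$ and projecting the order $\varrho^3$ on $\cos\phi_n\cos m\theta$ gives
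$$-2\kappa\nu\sin k=\frac{9\beta}{16}-\frac{\alpha^2}2\Big[1+\frac1{2D}+\frac1{2(1-4\varpi)}+\frac1{4(D-4\varpi)}\Big],$$
where $\varpi=m^2\omega^2$ and $D=1+4\kappa\sin^2k=1+(\varpi-1)\big(4-(\varpi-1)/\kappa\big)$. The right side is a rational function of $\varpi$. If $\alpha=0$, it is a non-zero constant because $B>0$. If $\alpha\ne0$, it has a pole at $\varpi=1/4$, since $D<0$ there. In both cases it does not vanish identically, so $c\mu^l\le|\nu|\le C$ for some $l\ge0$ and all small $\mu>0$.

In the coordinates $Z=\varrho\sqrt I e^{i\phi}$ the map has the form in Moser's theorem, with $\gamma=\nu\varrho^2$ and $g_1,g_2=O(\varrho\mu^{-C-l})$. Thus for every $\varrho$ below a fixed power of $\e$, the annulus $\varrho\le|Z|\le\sqrt2\varrho$ contains an invariant curve around $0$. The discs bounded by these curves are invariant, which gives the claim. \hfill$\square$

\medskip
From now on $r>M+1$ is fixed. The flow $\varphi^t$ of $X$ has the homoclinic orbit $\xi=\sech t$, $\eta=\dot\xi$, $z=0$. Near its apex $(1,0,0)$ we write this orbit as $P^0(\sigma)$, where $\sigma=\eta$ and $|\sigma|\le1/3$. The next lemma describes how it splits. The bound (\ref{small}) is of the kind found for planar maps in \cite{FS}.

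\begin{lemma}\label{splitting}
The unstable manifold of $0$ for $F$ contains a curve $P(\sigma,\e)$, $|\sigma|\le1/3$, with $\eta$-coordinate $\sigma$, that tends to $P^0$ in $C^r$. The derivatives $\e\partial_\e P$ and $\e\partial_\e\partial_\sigma P$ are bounded. The curve $P^*(\sigma)=RP(-\sigma)$ lies in the stable manifold.

Write $\Delta=P-P^*=(d,0,\zeta)$ and $F(P(\sigma))=P(\sigma^+)$. For $|\sigma|\le1/4$ the map $\sigma\mapsto\sigma^+$ is increasing, $\e/2<\sigma-\sigma^+<2\e$, and
\begin{gather}
d(-\sigma)=-d(\sigma),\qquad\zeta(-\sigma)=-\overline{\zeta(\sigma)},\label{sym}\\
\Delta(\sigma^+)=\Lambda\Delta(\sigma)+O(\e|\Delta(\sigma)|),\label{shift}\\
|\Delta|\le C\e^r.\label{small}
\end{gather}
\end{lemma}

\noindent{\bf Proof:} The field $X$ commutes with $\Lambda$. In the variables $\Lambda^{-n}U_n$, formula (\ref{form}) is therefore Euler's scheme for $X$ with an error $O(\e^{3/2})$ per step. For $n=O(1/\e)$ the angle $nk(\e)$ has bounded derivatives in $\log\e$. Gronwall's inequality gives
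\begin{equation}
F^n=\Lambda^n\varphi^{\e n}+O(\e^{1/2})\qquad\text{for bounded }\e n,\label{euler}
\end{equation}
near the homoclinic loop, in $C^{r+1}$ with respect to $(U,\log\e)$.

Take $\e n\in[1,2]$. The maps $\Lambda^n\varphi^{\e n}$ then lie in a compact family. Their strong stable and unstable manifolds are the separatrices of $X$, whatever the rotation angle. Such manifolds depend smoothly on parameters and continuously on the map \cite{HPS}. This gives the assertions on $P$, and those on $\sigma^+$ follow from (\ref{form}). Equation (\ref{sym}) follows from $\Delta(-\sigma)=-R\Delta(\sigma)$.

Since $DF=\Lambda+O(\e)$, we have $F(P)-F(P^*)=\Lambda\Delta+O(\e|\Delta|)$. The $\eta$-component of this relation shows that $F(P^*(\sigma))=P^*(\sigma')$ with $\sigma'-\sigma^+=O(\e|\Delta|)$. This proves (\ref{shift}).

Let $\|\cdot\|_j$ be the $C^j$ norm on $|\sigma|\le1/4$. We have $d(0)=0$, and (\ref{shift}) gives $(e^{ik}-1)\zeta(0)=O(\e\|\Delta\|_1)$. So $|\Delta|\le C\e\|\Delta\|_1$ on $[0^+,0]$. Every $\sigma$ is linked to this interval by $O(1/\e)$ steps, each of which changes $|\Delta|$ by a factor $1+O(\e)$. As $\|\Delta\|_r\le C$, interpolation yields
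$$\|\Delta\|_0\le C\e\|\Delta\|_1\le C\e\|\Delta\|_0^{1-1/r},$$
which gives (\ref{small}). \hfill$\square$

\medskip
We next follow the orbit of $P$ as it returns to the origin. Put
$$P_n=F^n(P),\qquad P_n^*=F^n(P^*),\qquad\Delta_n=P_n-P_n^* .$$
The coordinates of $P_n$ and $P_n^*$ are written $x_n,y_n,z_n$ and $x_n^*,y_n^*,z_n^*$.

Fix $\rho>0$ such that, for small $\e$, two properties hold on $\mathcal B=\{|U|\le\rho\}$. First, $\|DF-L\|\le\e/100$. Second, the local stable manifold is a graph over $y$ of slope at most $1/10$.

Then fix $\ell$ so large that the following holds for $t\in[\ell,\ell+1]$ and $|\sigma|\le1/4$. The point $\varphi^t(P^0(\sigma))$ lies on the local stable separatrix with $0<y<\rho/3$, and $D\varphi^t(P^0(\sigma))$ maps $\partial_\xi$ to a vector with $x<-10$ and $|x|>2|y|$. This is possible because the first integral $\xi^4/2-2xy$ of $X$ increases along $\partial_\xi$ at $P^0(\sigma)$. That vector is thus transverse to the separatrix, so it grows and aligns with the negative $x$-axis.

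By (\ref{euler}), $|x_n|<y_n/5$ and $y_n<\rho/2$ when $\e n\in[\ell,\ell+1]$. Let $n_0=\lceil\ell/\e\rceil$, and let $N\le\infty$ be the first $n>n_0$ with $|x_n|\ge y_n$. If $N<\infty$, the {\it turning time} $T\in(N-1,N]$ is the time at which the linear interpolation of $|x_n|/y_n$ reaches $1$, and the {\it side} is the sign of $x_N$. Otherwise we put $T=\infty$. Finally, let
$$h=\Omega_{P^*}(\partial_\sigma P^*,\Delta).$$
All these quantities are functions on $\Pi=\{(\sigma,\e):|\sigma|\le1/4,\ 0<\e\le\e_0\}$, where $\e_0$ is small.

\begin{lemma}\label{passage}
(a) $T:\Pi\to(0,\infty]$ is continuous, $T>\ell/\e$ and $T(\sigma^+,\e)=T(\sigma,\e)-1$. The side is locally constant on $\{T<\infty\}$. For $0\le n\le N$ one has $|P_n|\le Ce^{-0.9\e n}+4|\Delta|$.

(b) If $T=N<\infty$, then $|f^{-N}(z_N)-\zeta|\le C\e^{1/2}|\Delta|$.

(c) If $\Delta\neq0$ and $|d|\ge|\zeta|/2$, then $T<\infty$ and the side is $-{\rm sign}\,d$.

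(d) If $T=\infty$, then $|h|\le C_0|\Delta|^2$, with $C_0$ independent of $(\sigma,\e)$.
\end{lemma}

\noindent{\bf Proof:} The plane $w=0$ is invariant, so on $\mathcal B$ the $w$-component of $F-L$ is at most $\e|w|/100$. If $P_n\in\mathcal B$ and $|x_n|\le y_n\neq0$, it follows that
\begin{equation}
0<y_{n+1}\le e^{-0.9\e}y_n,\qquad\Big|\frac{x_{n+1}}{y_{n+1}}-e^{2\e}\frac{x_n}{y_n}\Big|\le\frac\e{10}.\label{ratio}
\end{equation}
The same holds for the stable orbit, so $|P_n^*|\le Ce^{-0.9\e n}$. Summing the $z$-equation from $n$ to infinity gives
\begin{equation}
|z_n^*|\le C\e^{1/2}|P_n^*|^3\qquad(n\ge n_0).\label{zstar}
\end{equation}

Put $\delta_n=z_n-z_n^*$. We show by induction, for $n\le N$, that
\begin{equation}
|\delta_n|\le4|\Delta|,\qquad|f^{-n}(\delta_n)-\zeta|\le C\e^{1/2}|\Delta| .\label{shadow}
\end{equation}
This holds for $n=0$. Suppose it holds up to $n<N$. By (\ref{ratio}) the orbit stays in $\mathcal B$ from time $n_0$ to time $n$, and
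$$|w_n|\le Ce^{-0.9\e n},\qquad|\Delta_n|\le C|\Delta|e^{1.1\e n}.$$
The error $e_n=\delta_{n+1}-f(\delta_n)$ equals $\e^{3/2}[\mathcal N_z(P_n)-\mathcal N_z(P_n^*)-\mathcal N_z(0,\delta_n)]$. Adding and subtracting $\mathcal N_z(w_n^*,z_n)$, we find
$$|e_n|\le C\e^{3/2}\big[(e^{-0.9\e n}+|\Delta|)^2|w_n-w_n^*|+|P_n^*||\delta_n|\big]\le C\e^{3/2}|\Delta|e^{-0.7\e n}.$$
Here we used $|w_n-w_n^*|\le C\min(|\Delta|e^{1.1\e n},e^{-0.9\e n})$.

By Lemmas \ref{reduction}(c) and \ref{kam}, $f^{-j}$ has Lipschitz constant at most $e^{0.1\e j}$ on the disc $|z|\le\e^M$. By (\ref{small}) this disc contains $\delta_{n+1}$ and $f(\delta_n)$. Hence
$$|f^{-n-1}(\delta_{n+1})-\zeta|\le\sum_{j\le n}e^{0.1\e(j+1)}|e_j|\le C\e^{1/2}|\Delta| .$$
Lemma \ref{kam} now gives $|\delta_{n+1}|\le4|\Delta|$, which completes the induction.

(a) The bound on $P_n$ has just been proved. By (\ref{ratio}), if $|x_n|/y_n=1$, then the next ratio exceeds $1$ and $x$ keeps its sign. This gives the continuity of $T$ and the local constancy of the side. The other statements follow from the definition of $T$.

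(b) Here $|x_N|=y_N$, while $|x_N^*|\le y_N^*/10$. Therefore $|P_N^*|=y_N^*\le3|\Delta_N|$. By (\ref{zstar}),
$$|z_N^*|\le C\e^{1/2}|P_N^*|^2|\Delta_N|\le C\e^{1/2}|\Delta|e^{-0.7\e N}.$$
Combine this with (\ref{shadow}) and the Lipschitz bound for $f^{-N}$.

(c) Call $\Delta_n\ne0$ {\it expanding} if its norm is attained by its $x$-component. Since $\|DF-L\|\le\e/100$ on $\mathcal B$, an expanding $\Delta_n$ with $n\ge n_0$ remains so up to time $N$. Its $x$-component keeps its sign and grows at least by the factor $e^{0.9\e}$ per step, which forces $N<\infty$.

By (\ref{euler}) and the choice of $\ell$, the hypothesis of (c) makes $\Delta_{n_0}$ expanding, with $x$-component of sign $-{\rm sign}\,d$. If $x_N$ had the opposite sign, then $|x_N|+|\Delta_N|=|x_N^*|\le y_N^*/10$. This would give $y_N\ge0.9y_N^*>|x_N|$, contrary to the definition of $N$.

(d) If $T=\infty$, no $\Delta_n$ with $n\ge n_0$ is expanding. So $|\Delta_n|\le C|\Delta|e^{\e n/100}$. The vectors $t_n=DF^n(P^*)\partial_\sigma P^*$ are tangent to the stable manifold, and $|t_n|\le Ce^{-0.9\e n}$. Hence $h_n=\Omega_{P_n^*}(t_n,\Delta_n)$ tends to $0$. Since $F$ preserves $\Omega$ and $D^2F=O(\e)$, we have $|h_{n+1}-h_n|\le C\e|t_n||\Delta_n|^2$. Summation gives the bound on $h=h_0$. \hfill$\square$

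\medskip
If $T=N$ is an integer, then $P_N$ has $\eta=0$ or $\xi=0$, according to the side. In the first case $P_N\in{\rm Fix}\,R$ exactly when $z_N$ is real. In the second case $P_N\in{\rm Fix}\,SR$ exactly when $z_N$ is real ($m=2$) or imaginary ($m=3$). We shall derive a contradiction from the following hypothesis.

\medskip
\noindent{\bf (H)} $\Delta$ has no zero in $\Pi$, and $P_N\notin{\rm Fix}\,R\cup{\rm Fix}\,SR$ at every point of $\Pi$ where $T=N$ is an integer.

\medskip
Call a point of $\Pi$ {\it good} if $|h|\ge(C_0+1)|\Delta|^2$ there. Under (H), good points have $T<\infty$ by Lemma \ref{passage}(d).

\begin{lemma}\label{connect}
Assume (H). Any two good points $p=(\sigma,\e_*)$ and $p'=(\sigma',\e_*)$ with $\sigma<\sigma'$ and $\e_*\le\e_0/2$ are joined in $Q=[\sigma,\sigma']\times[\e_*/2,3\e_*/2]$ by a path on which $T<\infty$.
\end{lemma}

\noindent{\bf Proof:} Suppose not. Then for every large integer $N$, the set $Q_N=Q\cap\{T=N\}$ meets every path in $Q$ from $p$ to $p'$. By the Crossing Lemma, it contains a continuum $\Gamma_N$ with points $q_N^+,q_N^-\in\partial Q$ above and below the level $\e_*$, respectively.

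As $N\to\infty$, the sets $Q_N$ enter every neighbourhood of the compact set $Q_\infty=Q\cap\{T=\infty\}$. On $Q_\infty$ we have $|d|<|\zeta|/2$ by Lemma \ref{passage}(c). So $|d|<|\zeta|$ on $Q_N$ for large $N$.

By (H), $z_N$ avoids a line through $0$ on $\Gamma_N$. It therefore has a continuous argument there of modulus at most $2\pi$. Each application of $f^{-1}$ changes this argument by $-k+O(\e^3|\Delta|^2)$. By Lemma \ref{passage}(b), $\zeta$ has a continuous argument $\vartheta_N$ on $\Gamma_N$ with
\begin{equation}
|\vartheta_N+Nk(\e)|\le C_1N\e^3|\Delta|^2+3\pi .\label{phase}
\end{equation}

We claim that
\begin{equation}
C_1\e^3|\Delta|^2<|k(\e)-k(\e_*)|\qquad\text{on }Q_\infty\cap\partial Q.\label{detune}
\end{equation}
Let $q$ be a point of this set and put $t=|\e-\e_*|/\e_*$. Then $t>0$, because $p,p'\notin Q_\infty$. By (\ref{kprime}), the right side of (\ref{detune}) is at least $c\e_*^2t$. It thus suffices to show $|\Delta(q)|^2\le Ct$. On the horizontal sides $t=1/2$, and this is clear. Suppose $q$ is on the vertical side through $p$; the other side is treated alike. The function $|h|-C_0|\Delta|^2$ is uniformly Lipschitz in $\log\e$. It is at least $|\Delta(p)|^2$ at $p$ and at most $0$ at $q$. Hence $|\Delta(p)|^2\le Ct$. Since $|\Delta(q)-\Delta(p)|\le Ct$, the claim follows.

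By compactness, (\ref{detune}) holds on $Q_N\cap\partial Q$ for large $N$, with a margin independent of $N$. Since $k$ is decreasing, (\ref{phase}) gives
\begin{equation}
\vartheta_N(q_N^+)-\vartheta_N(q_N^-)\to\infty .\label{diverge}
\end{equation}

On the other hand, apply Borsuk's theorem to $\zeta$ on $K=Q\cap\{|d|\le|\zeta|\}$, a set independent of $N$. The argument $\vartheta_N$ extends to a connected neighbourhood of $\Gamma_N$ that is open in $Q$ and contained in $K$. This neighbourhood contains a simple polygonal arc from $q_N^-$ to $q_N^+$. Close the arc outside $Q$ to a Jordan curve avoiding the $c_j$, using two segments and an arc of a large circle. A Jordan curve winds at most once around each $c_j$. So the change of $\arg(q-c_j)$ along the polygonal arc is bounded independently of $N$. The same is then true of the change of $\arg\zeta$, which contradicts (\ref{diverge}). \hfill$\square$

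\medskip
We can now prove the existence of breathers.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. There is a sequence of positive $\e$ tending to $0$ for which (\ref{kg}) has a breather, even in time, with minimal period $2\pi/\omega$, where $\omega^2=1-2\kappa(\cosh\e-1)$. It satisfies $|q_n(t)|\le C(\e)e^{-0.9\e|n|}$ and, uniformly in $n$ and $t$,
\begin{equation}
q_n(t)=\e\sqrt{2\kappa/B}\,\big[\sech(\e n)+\iota\,\sech(\e(n-2N))\big]\cos\omega t+o(\e),\label{profile}
\end{equation}
where $\iota\in\{0,1,-1\}$ and $\e N\to\infty$.

The frequency $m\omega$ lies in the interior of the phonon band. If $m=3$, or if $m=2$ and $\alpha\ne0$, the $m$-th harmonic of the breather is not identically zero.
\end{theorem}

\noindent{\bf Proof:} We first show that (H) fails for every small $\e_0$. Assume that it holds.

{\it Step 1: $|d|<|\zeta|$ for $\e\le\e_0/2$.} Suppose $|d|\ge|\zeta|$ at $(\sigma,\e)$. Then $d\neq0$, so $\sigma\ne0$. By (\ref{sym}) the same inequality holds at $(-\sigma,\e)$, with the opposite sign of $d$. We have $h=-A^2d+o(1)|\Delta|$ and $\Delta=o(1)$, so both points are good. By Lemmas \ref{connect} and \ref{passage}(a) they have the same side. This contradicts Lemma \ref{passage}(c).

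Consequently $\zeta$ has a continuous argument $\Theta(\sigma,\e)$ for $\e\le\e_0/2$. By (\ref{sym}), $\zeta(0,\e)$ is imaginary, so $\Theta(0,\e)$ is constant. By (\ref{shift}) and continuity, there is a fixed integer $J$ with
\begin{equation}
\Theta(\sigma^+,\e)-\Theta(\sigma,\e)=k_0+2\pi J+o(1).\label{winding}
\end{equation}
Note that $|k_0+2\pi J|\ge k_0$, since $0<k_0<\pi$.

{\it Step 2: there is $\sigma$ such that $(\sigma,\e_*)$ and $(\sigma^+,\e_*)$ are good, where $\e_*=\e_0/4$.} From $R^*\Omega=-\Omega$ we get $h(-\sigma)=-\Omega_{P(\sigma)}(\partial_\sigma P,\Delta)$. Hence
$$h(\sigma)+h(-\sigma)=\Omega_{P^*}(\Delta,\partial_\sigma\Delta)+O(|\Delta|^2).$$
By Lemma \ref{reduction}(d), the restriction of $\Omega_{P^*}$ to vectors with zero $\eta$-component can be written as
$$A_0\,{\rm Re}(dz+\chi\,d\xi)\wedge{\rm Im}(dz+\chi\,d\xi).$$
Here $A_0=-\sin k_0+o(1)$, and the complex function $\chi(\sigma)$ is $o(1)$ in $C^1$. Put $\tilde\zeta=\zeta+\chi d$. By Step 1, $\tilde\zeta=\zeta(1+o(1))$ and $|\Delta|=|\zeta|$. We obtain
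$$h(\sigma)+h(-\sigma)=A_0|\tilde\zeta|^2\,\partial_\sigma\arg\tilde\zeta+O(|\Delta|^2).$$

By (\ref{winding}), $\arg\tilde\zeta$ changes by at least $k_0/2$ in modulus on $[0^+,0]$, an interval shorter than $2\e_*$. So $|h(\sigma)|\ge c|\Delta(\sigma)|^2/\e_*$ for some $|\sigma|\le2\e_*$.

The proof of (\ref{shift}) shows that $\Delta(\sigma^+)$ equals $DF(P^*)\Delta(\sigma)$, up to a multiple of the tangent to the stable manifold and an error $O(|\Delta|^2)$. Invariance of $\Omega$ then gives $h(\sigma^+)=(1+O(\e_*))h(\sigma)+O(|\Delta|^2)$. Both points are therefore good.

{\it Step 3: the contradiction.} Introduce a coordinate $s$ by $\sigma(s,\e)=s\cdot0^+$ for $0\le s\le1$ and $\sigma(s+1,\e)=\sigma(s,\e)^+$. Regard $T$ and $\Theta$ as functions of $(s,\e)$. By Lemma \ref{passage}(a), $\tau=T+s$ extends to a continuous function, $1$-periodic in $s\in\mathbb R$, with values in $(\ell/\e,\infty]$.

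By Step 2 and Lemma \ref{connect}, there is a path from a point $(s_*,\e_*)$ to $(s_*+1,\e_*)$ on which $\tau$ is finite. Its integer translates form a curve $\mathcal C$ running from $s=-\infty$ to $s=+\infty$ in the strip $\e_*/2\le\e\le3\e_*/2$. On $\mathcal C$ the function $\tau$ is bounded.

Take a large integer $n>\max_{\mathcal C}\tau$ and a positive $\e_1<\min(\e_*/2,\ell/(2n))$. Consider the rectangle $[n,2n]\times[\e_1,\e_0/2]$. On its lower side $\tau>s$. Every path from the lower to the upper side meets $\mathcal C$, where $\tau<s$. By the Crossing Lemma, the set $\{\tau=s\}$ contains a continuum $\Gamma$ joining $s=n$ to $s=2n$.

At a point of $\Gamma$ with $N\le s\le N+1$ we have $T(s-N,\e)=N$. The corresponding values $z=z_N$ fit together to a continuous function on $\Gamma$, and the side is constant on $\Gamma$. By (H), $z$ has a continuous argument $\psi_0$ with $|\psi_0|\le2\pi$. The iterates $f^{-j}(z)$ then have continuous arguments $\psi_j$ with
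\begin{equation}
\psi_{j+1}=\psi_j-k_0+o(1).\label{psi}
\end{equation}

By Lemma \ref{passage}(b) and Step 1, on $\Gamma\cap\{N\le s\le N+1\}$ we have
$$\psi_N=\Theta(s-N,\e)+2\pi l_N+o(1),$$
with $l_N$ integer-valued and locally constant. At $s=N+1$, equations (\ref{winding}) and (\ref{psi}) give $l_{N+1}=l_N+J$. So $l_N-JN$ defines a locally constant function on $\Gamma$, which must be constant.

Now compare $\psi_n$ at a point of $\Gamma$ with $s=n$ and $\psi_{2n}$ at a point with $s=2n$. Since $\Theta(0,\e)$ is constant, their difference is $2\pi Jn+o(1)$. By (\ref{psi}) it is also $-n(k_0+o(1))+O(1)$. Hence $|k_0+2\pi J|\le o(1)+C/n$, which is false for small $\e_0$ and large $n$. So (H) fails.

{\it Step 4: the breathers.} For arbitrarily small $\e$, one of two cases occurs. If $\Delta=0$ at some $\sigma$, then $P$ lies on both invariant manifolds, and its orbit is homoclinic to $0$. Otherwise some $P_N$ with $T=N$ is fixed by $R$ or by $SR$. Both maps reverse $F$, so the orbit after time $N$ is the mirror image of the orbit before time $N$. It is again homoclinic to $0$. Lemma \ref{reduction}(a) gives a solution of (\ref{rec}) with the stated decay, and the equation makes it smooth in time.

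By (\ref{euler}), the orbit follows the separatrix of $X$ for bounded $\e n$. Outside this range, up to time $N$, it is small by Lemma \ref{passage}(a) and the decay along the unstable manifold. The separatrix does not turn in finite time, so $\e N\to\infty$. This proves (\ref{profile}), with $\iota=0$ in the first case and $\iota=\pm1$ in the second. The first harmonic is non-zero, so the period is minimal.

Finally, suppose that the $m$-th harmonic vanishes at every site. By (\ref{rec}), so does the coefficient of $\cos m\theta$ in $W'(u_0)$. By (\ref{profile}), this coefficient is $\alpha A^2\e^2/2+o(\e^2)$ for $m=2$ and $\beta A^3\e^3/4+o(\e^3)$ for $m=3$. In the latter case $\beta=-4B/3\ne0$. This proves the last assertion. \hfill$\square$

\medskip
\noindent Final remarks: For $0<\kappa<3/4$, or for even $V$ and $0<\kappa<2$, the variable $z$ is absent from the reduction. Then $P(0)\in{\rm Fix}\,R$ for every small $\e$, which is the non-resonant situation of \cite{JSC}. Together with Theorem \ref{main}, this gives infinitely many breathers for every potential satisfying Assumption \ref{A1} and every $\kappa\in(0,2)\setminus\{3/4\}$. For even potentials it does so for every $\kappa\in(0,6)\setminus\{2\}$. By Lemma \ref{unavoidable}, no theorem with a non-resonance hypothesis can give a breather of the sine-Gordon chain with $\kappa>2$.

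The proof does not locate the frequencies, and it does not decide between one and two humps. It does not cover the threshold values $\kappa=3/4$ and $\kappa=2$, where $k_0=\pi$. Nor does it cover couplings above the ranges of Assumption \ref{A2}, where two or more higher harmonics resonate at once.

\end{document}
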